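# Fundamental Energy and Delay Limits of Interactive Beam-Alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Millimeter-wave links must spend energy and time on beam-alignment before they can use their array gain. Energy-optimal protocols are known for ideal sectored beams with error-free detection. This paper determines the limits of the physical channel for large arrays. It optimizes over all adaptive beamforming vectors at both ends, with Gaussian noise, unknown fading, and continuous angles drawn from any prior density. Let $n$ be the product of the two array sizes. The minimum misalignment probability at beacon energy $E$ is shown to converge to a function $\delta(E)$, given by a single-beam optimal stopping problem and an allocation of effort over the prior. This limit is approached within $\log_\varphi\ln n+O(1)$ slots, where $\varphi$ is the golden ratio. If the fading has a density, this delay is sharp up to the additive constant, and the best gain after a fixed number $L$ of slots scales as $\min\{n,E^{F_{L+1}-1}\}$, where $F_k$ are the Fibonacci numbers. Finally, the minimum expected energy to deliver a packet reliably is found over all feedback codes. It is the sum of an alignment term and a data term, so that aligning first is asymptotically optimal.

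## I. Introduction

Millimeter-wave systems compensate for high path loss with large antenna arrays. The array gain becomes available only after the base station (BS) and the user-end (UE) have found the angles of departure and arrival (AoD/AoA), and the search must begin without that gain. A basic question is how much energy and time this search must take.

Hussain and Michelusi [1] answered it in an idealized model. They replaced the array response by a sectored gain, reduced each observation to an ACK or NACK, and neglected detection errors in the optimization. For a uniform prior, they proved that a decoupled fractional search followed by data communication minimizes the energy. They regarded direct optimization of the beamforming vectors as intractable, gave a heuristic for non-uniform priors, and analyzed errors only for the policy obtained without them.

We remove these idealizations and solve the problem in the large-array limit. Two conclusions of [1] survive: alignment can precede data, and the AoD and AoA can be refined one after the other. The search itself changes. Almost all of its energy goes into sequential tests on a fixed set of sectors. Almost all of its slots go into a refinement whose resolution grows doubly exponentially.

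### A. Related Work

Exhaustive, hierarchical and two-stage searches under noise are compared through error exponents in [2], [3]. Search with measurement-dependent noise [4], posterior matching [5] and hashed beams [6] give delays that are logarithmic in the resolution. Learned beam designs are evaluated numerically in [7], [8]. Non-adaptive designs for an unknown path gain are given in [9], and a Gaussian beam-pointing channel with binary feedback is studied in [10]. To our knowledge, none of these works gives matching bounds over all adaptive beams with unknown fading.

Our energy formula has the form of Koopman's allocation of search effort [11], in which the detection function is an input; here we derive it from the channel. Scanning Gaussian cells one at a time for a signal of known amplitude goes back to Posner [12] and Zigangirov [13]. Our sweep uses open-ended tests [14], and drops empty cells early as in [15]. In adaptive compressed sensing, the energy needed to locate one coordinate is characterized up to a constant factor in [16], [17].

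The closest results on delay are also in sparse recovery. Indyk, Price and Woodruff [18] locate a heavy coordinate with $O(\log\log n)$ measurements, by using each gain in signal-to-noise ratio (SNR) to learn more bits in the next round. We borrow this idea. Price and Woodruff [19] prove a lower bound of the same order. These results leave the leading constant open, and do not concern arrays or continuous angles. Our converses use changes of measure in the manner of [20].

### B. Our Contributions

1. We find the limiting misalignment probability at every energy, for any prior density and any distribution of the fading amplitude (Theorem 1).
2. We show that the same policy needs only $\log_\varphi\ln n+O(1)$ slots, and that this is optimal up to the additive constant when the fading has a density (Theorem 1). Energy and delay can thus be optimized simultaneously.
3. We find the exact energy–gain exponent for every fixed number of slots (Theorem 2).
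4. We solve the joint alignment and communication problem over all feedback codes, in the limit of reliable delivery (Theorem 3).
5. We show that the same energy acquires each cluster of a multi-cluster channel with the same probability (Corollary 1).

Sec. II gives the model, and Sec. III states the problem and the main results. Secs. IV and V prove the lower bounds, and Sec. VI constructs the policy. Secs. VII and VIII treat data communication and multiple clusters. Sec. IX gives examples and Sec. X concludes.

## II. System Model

We use the single-cluster downlink of [1], without the sectored approximation. The BS and UE have uniform linear arrays with $M_{\rm t}$ and $M_{\rm r}$ antennas, and $n=M_{\rm t}M_{\rm r}$. The AoD and AoA are represented by their spatial frequencies modulo one, $\boldsymbol\theta=(\theta_{\rm t},\theta_{\rm r})\in[0,1)^2$. For ${\rm x}\in\{{\rm t},{\rm r}\}$, a unit-norm weight vector $\mathbf c\in\mathbb C^{M_{\rm x}}$ has the pattern $p_{\rm x}(\theta)=\sum_{m=0}^{M_{\rm x}-1}c_me^{j2\pi m\theta}$.

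After matched filtering, the observation in slot $k$ is
$$
y_k=h\,x_k(\boldsymbol\theta)+z_k,\qquad x_k(\boldsymbol\theta)=\sqrt{E_k}\,p_{{\rm t},k}(\theta_{\rm t})\,p_{{\rm r},k}(\theta_{\rm r}), \tag{1}
$$
where the $z_k$ are i.i.d. $\mathcal{CN}(0,1)$ and $E_k$ is the transmitted energy. One unit of energy gives 0 dB SNR without beamforming when $|h|=1$. By the Parseval and Cauchy–Schwarz relations,
$$
\int|x_k|^2\,d\boldsymbol\theta=E_k,\qquad |x_k(\boldsymbol\theta)|^2\le nE_k. \tag{2}
$$

The pair $\boldsymbol\theta$ has an arbitrary density $f$. The fading coefficient $h$ is independent of $\boldsymbol\theta$, nonzero almost surely, and has uniform phase independent of $\gamma=|h|^2$. Both $\boldsymbol\theta$ and $h$ are unknown and constant over the frame.

Limits are taken as $n\to\infty$ with $\min\{M_{\rm t},M_{\rm r}\}\ge(\ln n)^4$, keeping $f$ and the law of $h$ fixed. A single-antenna UE is covered by deleting $\theta_{\rm r}$ throughout.

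**Beam-Alignment:** A *policy* chooses $E_k$ and both patterns as functions of $y_1,\dots,y_{k-1}$ and a shared random seed. It has *budget* $E$ if $\sum_kE_k\le E$ for every sequence of observations. After $L$ slots it selects data beams, whose gain is $G=|p_{\rm t}(\theta_{\rm t})p_{\rm r}(\theta_{\rm r})|^2\le n$.

**Data Communication:** A *code* uses $N$ slots of (1) to convey a message that is uniform over $\lceil e^{NR}\rceil$ values. The energy and the BS pattern, including its phase, may also depend on the message. The UE decodes from the seed and $y_1,\dots,y_N$. Thus a code may interleave or superimpose alignment and data in any way.

## III. Problem Formulation and Main Results

Fix $\eta\in(0,1)$. The minimum misalignment probability is
$$
P_n(E,L)=\inf\ \mathbb P\big(G<(1-\eta)n\big),
$$
taken over policies with budget $E$ and $L$ slots. Its limit is described by a problem involving one direction only.

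**Definition 1.** Let $W$ be a complex Brownian motion with $\mathbb E|W_t|^2=t$. Put
$$
\ell(h;s,t)=e^{2{\rm Re}(\bar hs)-|h|^2t},\qquad 
\Lambda(s,t)=\mathbb E_h\,\ell(h;s,t)=\mathbb E_\gamma\big[e^{-\gamma t}I_0(2\sqrt\gamma\,|s|)\big],
$$
where $I_0$ is the modified Bessel function, and let $\Lambda_t=\Lambda(W_t,t)$. Define
$$
\psi(u)=\inf\{\mathbb E\Lambda_\tau:\ \mathbb E\tau\le u\},\qquad
\delta(E)=\inf\Big\{\int f(\boldsymbol\theta)\,\psi(u(\boldsymbol\theta))\,d\boldsymbol\theta:\ u\ge0,\ \int u\le E\Big\}. \tag{3}
$$
Here $\tau$ ranges over stopping times of any filtration in which $W$ is a Brownian motion.

As a function of the energy $t$ delivered to a direction, the matched-filter output is $W_t$ if the direction is empty, and $ht+W_t$ if it holds the cluster. The likelihood ratio $\Lambda_t$ is a nonnegative martingale. A rule that abandons the direction at time $\tau$ spends $\mathbb E\tau$ on an empty direction, and abandons the cluster with probability $\mathbb E\Lambda_\tau$. For a uniform prior on a set $\mathcal U$, Jensen's inequality gives $\delta(E)=\psi(E/|\mathcal U|)$.

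**Lemma 1.** *The functions $\psi$ and $\delta$ are convex and non-increasing, hence continuous on $(0,\infty)$. Moreover:*

*(i) For every $\epsilon>0$ there is a stopping time $\tau_0$ of $W$ with $\mathbb E\tau_0<\infty$ and $\mathbb E\Lambda_{\tau_0}\le\epsilon$. Hence $\delta(E)<1$ for $E>0$, and $\delta(E)\to0$ as $E\to\infty$.*

*(ii) For Rayleigh fading, $h\sim\mathcal{CN}(0,1)$, we have $1/(1+u)\le\psi(u)\le10/u$.*

*(iii) If $\gamma=1$, then $e^{-u}\le\psi(u)\le e^{-u+2\sqrt u}$.*

*Proof.* See Appendix A. ∎

Let $\varphi=(1+\sqrt5)/2$, $F_1=F_2=1$ and $F_{k+1}=F_k+F_{k-1}$.

**Theorem 1.** *Fix $E>0$.*

*(a) For every sequence $L_n$, $\ \liminf_nP_n(E,L_n)\ge\delta(E)$.*

*(b) For every $\epsilon>0$ there is an integer $C$ such that*
$$
\limsup_nP_n\big(E,\lceil\log_\varphi\ln n\rceil+C\big)\le\delta(E)+\epsilon .
$$

*(c) If $h$ has a density and $L_n-\log_\varphi\ln n\to-\infty$, then $P_n(E,L_n)\to1$.*

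Thus, for fading with a density, the misalignment probability falls from $1$ to $\delta(E)$ within a window of $O(1)$ slots around $\log_\varphi\ln n$. Further slots do not help. Below this window the energy must grow with $n$, and the next theorem gives its exponent when $L$ is fixed.

**Theorem 2.** *Fix $L\ge1$ and $\alpha>0$, and let the budget be $E=n^\alpha$. Put*
$$
\alpha^*=\min\{1,\ \alpha(F_{L+1}-1)\}.
$$
*There are $L$-slot policies with $\mathbb P(G\ge n^{\alpha^*-\epsilon})\to1$ for every $\epsilon>0$. If $h$ has a density, then all $L$-slot policies satisfy $\mathbb P(G\ge n^{\alpha^*+\epsilon})\to0$ for every $\epsilon>0$.*

The proofs proceed as follows.

1. Sec. IV shows that, seen from a single direction, any policy defines a stopping time in (3). This proves Theorem 1(a).
2. Sec. V shows that learning $h$ costs one slot's worth of resolution. This proves Theorem 1(c) and the converse in Theorem 2.
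3. Sec. VI constructs a policy that meets both bounds.

## IV. Lower Bound on the Energy

For a given policy, let
$$
S_k=\sum_{i\le k}\overline{x_i(\boldsymbol\theta)}\,y_i,\qquad t_k=\sum_{i\le k}|x_i(\boldsymbol\theta)|^2,\qquad \lambda_k=\Lambda(S_k,t_k).
$$
Let $\mathbb Q$ be the law under which $\boldsymbol\theta$ and the seed keep their distributions, while the $y_i$ are i.i.d. $\mathcal{CN}(0,1)$ and independent of both. Then $\lambda_k$ is the density of $\mathbb P$ with respect to $\mathbb Q$ on $(\boldsymbol\theta,\text{seed},y_1,\dots,y_k)$.

**Lemma 2.** *For every $\epsilon>0$ there is $u_0$, depending only on $\epsilon$ and the law of $h$, with the following property. For any policy with budget $E$, any $\Gamma\ge1$, and any stopping index $\kappa\le L$, which may depend on $\boldsymbol\theta$,*
$$
\mathbb P(\lambda_\kappa\le\Gamma)\ge\delta(E+u_0/\Gamma)-\epsilon .
$$

*Proof.* Fix $\boldsymbol\theta$ and work under $\mathbb Q$. Realize the $y_k$ as the unit increments of a complex Brownian motion $Y$, and set $x_k=1$ for $k>L$. The process $\int_0^s\overline{x_{\lceil v\rceil}}\,dY_v$ is a continuous conformal martingale. Such a martingale is a complex Brownian motion $W$ run on its own clock, here $\int_0^s|x_{\lceil v\rceil}|^2dv$ [21, Ch. V]. Hence $\tau=t_\kappa$ is a stopping time of the time-changed filtration, and $\lambda_\kappa=\Lambda_\tau$.

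Put $u(\boldsymbol\theta)=\mathbb E\tau$. Under $\mathbb Q$ the patterns are independent of $\boldsymbol\theta$, so (2) gives $\int u\le E$.

Take $\tau_0$ from Lemma 1(i), and let $u_0=\mathbb E\tau_0$. The event $\mathcal A=\{\Lambda_\tau>\Gamma\}$ has probability at most $1/\Gamma$. Define $\tau'=\tau$ outside $\mathcal A$. On $\mathcal A$, continue after $\tau$ with the rule $\tau_0$ applied to $W_{\tau+t}-W_\tau$. Then $\mathbb E\tau'\le u(\boldsymbol\theta)+u_0/\Gamma$. For each fixed $h$, the strong Markov property gives
$$
\mathbb E[\ell(h;W_{\tau'},\tau');\mathcal A]=\mathbb E[\ell(h;W_\tau,\tau);\mathcal A]\;\mathbb E\,\ell(h;W_{\tau_0},\tau_0)\le\mathbb E\,\ell(h;W_{\tau_0},\tau_0).
$$
Averaging over $h$ gives $\mathbb E[\Lambda_{\tau'};\mathcal A]\le\epsilon$. Therefore
$$
\mathbb P(\lambda_\kappa\le\Gamma\mid\boldsymbol\theta)=\mathbb E[\Lambda_\tau;\mathcal A^c]\ge\mathbb E\Lambda_{\tau'}-\epsilon\ge\psi\big(u(\boldsymbol\theta)+u_0/\Gamma\big)-\epsilon .
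$$
Integrating against $f$ proves the lemma. ∎

*Proof of Theorem 1(a).* Any pair of data beams has gain at least $g$ on a set of angles of measure at most $1/g$. Under $\mathbb Q$ these beams are independent of $\boldsymbol\theta$. Hence
$$
\mathbb P(G\ge g,\ \lambda_L\le\Gamma)\le\Gamma\,\mathbb Q(G\ge g)\le\Gamma\sup_{|\mathcal B|\le1/g}\int_{\mathcal B}f, \tag{4}
$$
which tends to zero as $g\to\infty$. With $g=(1-\eta)n$, Lemma 2 gives
$$
\liminf_n\mathbb P(G<g)\ge\delta(E+u_0/\Gamma)-\epsilon.
$$
Let $\Gamma\to\infty$ and then $\epsilon\to0$. ∎

The proof applies to any target gain $g\to\infty$, however slowly it grows. So a large gain costs as much energy as the full gain.

It also shows that feedback is necessary. If the patterns are fixed in advance, then $t_L$ is bounded in probability by (2). So is $\lambda_L\le\exp(|S_L|^2/t_L)$, because $S_L/\sqrt{t_L}$ is then $h\sqrt{t_L}$ plus standard noise. By (4), such policies fail with probability tending to one at every fixed energy.

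## V. Lower Bound on the Delay

A slot with SNR $s$ reveals about $\ln s$ nats, and the SNR available in a slot is limited by what is already known about $\boldsymbol\theta$. However, one slot's worth of information goes into learning $h$. The logarithmic SNR of slot $k+1$ is therefore controlled by the sum over slots $1,\dots,k-1$, which is the Fibonacci recursion.

**Lemma 3.** *Let $\boldsymbol\theta$ be uniform on $[0,1)^2$ and $h\sim\mathcal{CN}(0,1)$. Let $E,Z\ge1$ and $b=7+\ln(EZ^3)$. For all array sizes, every policy with budget $E$ and $L$ slots satisfies*
$$
\ln(EG)\le F_{L+1}(b+80\ln b)
$$
*with probability at least $1-3/Z$.*

*Proof.* Condition on the seed. Write $x_k$ for $x_k(\boldsymbol\theta)$, and define $x_{L+1}$ from the data beams with energy $E$, so that $|x_{L+1}|^2=EG$.

For Rayleigh fading, $\Lambda(s,t)=e^{|s|^2/(1+t)}/(1+t)$. Since $|S_k|^2\le t_k\sum_{i\le k}|y_i|^2$, the density of the observations satisfies
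$$
p(y_1,\dots,y_k\mid\boldsymbol\theta)=\pi^{-k}e^{-\sum_i|y_i|^2}\lambda_k\le\frac{\pi^{-k}}{1+|x_k|^2}. \tag{5}
$$
We compare it with the heavy-tailed probability density
$$
\omega(y)=\frac1{\pi(1+|y|^2)\,[1+\ln(1+|y|^2)]^2}.
$$
Let $\rho_k=p(y_1,\dots,y_k\mid\boldsymbol\theta)/\prod_{i\le k}\omega(y_i)$ and $\rho_0=1$. Division by $\rho_{k-1}$ changes the measure to one under which the past observations are independent of $\boldsymbol\theta$. Thus (2) gives $\mathbb E[|x_k|^2/\rho_{k-1}]\le E$.

By Markov's inequality, with probability at least $1-3/Z$, the following hold for all $k$:
$$
|h|^2\le Z,\qquad |z_k|^2\le2^kZ,\qquad |x_k|^2\le2^kZE\rho_{k-1}. \tag{6}
$$
Work on this event. Put $c_k=\ln(2^{k+2}Z)$ and $w_k=c_k+\ln(1+|x_k|^2)$. The first two bounds in (6) give $\ln(1+|y_k|^2)\le w_k$. By (5),
$$
\ln\rho_k\le c_k+\sum_{i=1}^{k-1}w_i+2\sum_{i=1}^k\ln(1+w_i).
$$
The right side is nonnegative, so the third bound in (6) shows that $w_{k+1}$ exceeds it by at most $\ln E+2c_{k+1}$. Since $\ln E+3c_{k+1}\le b+3k$, for $0\le k\le L$ we obtain
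$$
w_{k+1}\le b+3k+\sum_{i=1}^{k-1}w_i+2\sum_{i=1}^k\ln(1+w_i). \tag{7}
$$

First use $\ln(1+w)\le w$ in (7). As $b\ge7$, induction gives $w_k\le5^{k-1}b$, and hence $\ln(1+w_k)\le2k+\ln b$. Substituting this back into (7) yields
$$
w_{k+1}\le b+6k^2\ln b+\sum_{i=1}^{k-1}w_i .
$$
We claim that $w_k\le F_k(b+80\ln b)-20k\ln b$. If this holds up to index $k$, then $\sum_{i=1}^{k-1}F_i=F_{k+1}-1$ gives
$$
w_{k+1}\le F_{k+1}(b+80\ln b)-(4k^2-10k+80)\ln b .
$$
Since $4k^2-10k+80\ge20(k+1)$ for all $k\ge0$, the claim follows by induction. Finally, $\ln(EG)\le w_{L+1}$. ∎

*Proof of Theorem 1(c) and of the converse in Theorem 2.* If $h$ has a density, the law of $(\boldsymbol\theta,h)$ is absolutely continuous with respect to the law in Lemma 3. Given $(\boldsymbol\theta,h)$, the observations have the same distribution in both cases. It therefore suffices to show that the relevant probabilities vanish under the law in Lemma 3.

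In Theorem 1(c), we may increase $E$ so that $E\ge1$. We have $F_{L_n+1}\le\varphi^{L_n}=o(\ln n)$. For every fixed $Z$, Lemma 3 then gives $G\le n^{o(1)}$ with probability at least $1-3/Z$.

In Theorem 2, take $Z=\ln n$. With probability tending to one,
$$
\ln G\le\alpha(F_{L+1}-1)\ln n+O(\ln\ln n).
$$
Also $G\le n$ always. ∎

## VI. Sweep-and-Refine Policy

We first show that piecewise constant patterns can be realized by actual arrays. We then use them to build the two phases of the policy.

### A. From sectored beams to actual beams

Let $a_{\rm x}$ be the largest integer with $4^{a_{\rm x}}\le M_{\rm x}/(\ln n)^3$. For $a\le a_{\rm t}$ and $a'\le a_{\rm r}$, an *$(a,a')$-cell* is a rectangle of the regular grid with sides $4^{-a}$ and $4^{-a'}$. Its *depth* is $a+a'$. The full depth $m^*=a_{\rm t}+a_{\rm r}$ satisfies $4^{m^*}=\Theta(n/(\ln n)^6)$.

An *ideal pattern* has the form
$$
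X(\boldsymbol\theta)=U_{\rm t}(\theta_{\rm t})\,U_{\rm r}(\theta_{\rm r})\,e^{j2\pi(d_{\rm t}\theta_{\rm t}+d_{\rm r}\theta_{\rm r})}.
$$
Here $U_{\rm x}$ is constant on the grid intervals of length $4^{-a_{\rm x}}$, and $0\le d_{\rm x}\le4^{a_{\rm x}}/2$ is an integer. The energy of $X$ is $\int|X|^2$.

**Lemma 4.** *For large $n$, each ideal pattern $X$ can be assigned a pattern $x$ of the form (1), of no greater energy, such that*
$$
\big|x(\boldsymbol\theta)-e^{j\chi(\boldsymbol\theta)}X(\boldsymbol\theta)\big|^2\le\epsilon_n\int|X|^2
$$
*outside a set of measure at most $4/\ln n$. This set and the real function $\chi$ do not depend on $X$, and $\epsilon_n$ decays faster than every power of $1/n$.*

*If a policy uses ideal patterns and has budget $n^{O(1)}$, this replacement changes the joint law of $\boldsymbol\theta$, $\gamma$, the seed and the observations by $o(1)$ in total variation.*

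*Proof.* See Appendix B. ∎

We may therefore design the policy with ideal patterns.

### B. Sweeping

A *rule* with step $\Delta$ is a randomized stopping time for the sampled path $W_0,W_\Delta,W_{2\Delta},\dots$, with finite mean. A *plan* $\tau$ assigns a rule to each $(a_0,a_0)$-cell, for some fixed $a_0$. Define
$$
{\rm cost}(\tau)=\int\mathbb E\,\tau(\boldsymbol\theta)\,d\boldsymbol\theta,\qquad 
{\rm miss}(\tau)=\int f(\boldsymbol\theta)\,\mathbb E\Lambda_{\tau(\boldsymbol\theta)}\,d\boldsymbol\theta .
$$

**Lemma 5.** *For $0<u_1<\dots<u_I$ and $\epsilon>0$, there are plans $\tau_1\le\dots\le\tau_I$, with common $\Delta$ and $a_0$, such that ${\rm cost}(\tau_i)=u_i$ and ${\rm miss}(\tau_i)\le\delta(u_i)+\epsilon$.*

*Proof.* See Appendix C. ∎

Only $I=1$ is needed for Theorem 1. The general case is used in Sec. VII.

**Definition 2 (Sweep).** Fix these plans, a tolerance $\nu>0$ and an integer $a\ge a_0$. Consider the $J=16^a$ cells of type $(a,a)$. Each follows the rules of the $(a_0,a_0)$-cell containing it, with its own independent randomization. Let $T$ be the least multiple of $\Delta$ exceeding $(\ln J)^2$.

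A *probe* of a cell is one slot with pattern $\sqrt\Delta$ on the cell and zero elsewhere. It costs $\Delta/J$ and advances the cell's time $t$ by $\Delta$. The cell's statistic $S(t)$ is $\sqrt\Delta$ times the sum of its observations.

In round $i$, every cell is probed until its time reaches $\min\{\tau_i,T\}$. A cell is *detected* if it reaches time $T$ and $|S(T)|^2>2T\ln J$. The sweep returns a detected cell at the end of the first round that has one. It aborts if a probe in round $i$ would take its total energy above $u_i+\nu$.

**Lemma 6.** *The sweep takes at most $JT/\Delta$ slots. It returns the cell containing $\boldsymbol\theta$ within $i$ rounds with probability at least $1-{\rm miss}(\tau_i)-o(1)$, where $o(1)\to0$ as $a\to\infty$, independently of $n$.*

*Proof.* No cell is probed more than $T/\Delta$ times. Given $(\boldsymbol\theta,h)$, the statistics of different cells are independent. They are samples of $W_t$ in the empty cells and of $ht+W_t$ in the occupied cell.

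The probability that some empty cell is detected is at most $Je^{-2\ln J}=1/J$. The occupied cell is stopped by $\tau_i$ with probability at most ${\rm miss}(\tau_i)$, by the change of measure at each multiple of $\Delta$. It fails the threshold with probability at most $\mathbb P(|hT+W_T|^2\le2T\ln J)$. This tends to zero because $T/\ln J\to\infty$ and $h\ne0$.

The energy needed to complete round $i$ is the average of $\min\{\tau_i,T\}$ over the $J$ cells. Given $(\boldsymbol\theta,h)$, its mean is at most $u_i+T/J$ and its variance is at most $T^2/J$. By Chebyshev's inequality, the probability of aborting tends to zero. ∎

### C. Fibonacci refinement

The refinement paints a constellation over the current cell, so that one observation identifies a small subcell. Once decoded, this observation serves as the reference for $h$ in the next slot.

**Definition 3 (Refinement).** Fix $B\ge1$, an integer $\sigma\ge1$ and a starting cell of depth $m_0<m^*$. Set
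$$
q_1=0,\qquad q_k=\sigma F_{k-1}+1\ \ (k\ge2),\qquad A_k=Bk\,2^{q_{k+1}}.
$$
In slot $k$ the current cell has depth $m_{k-1}$. Split its AoD side into $4^i$ equal intervals and its AoA side into $4^{i'}$, where $i+i'=\min\{q_k,m^*-m_{k-1}\}$. The AoD is refined first, until it reaches level $a_{\rm t}$.

Identify $\mathbb R^2$ with $\mathbb C$. Label the AoD intervals by the points $s$ of $2^{-i}\{0,\dots,2^i-1\}^2$, and the AoA intervals by the points $s'$ of $2^{-i-i'}\{0,\dots,2^{i'}-1\}^2$. The sums $s+s'$ are distinct points of the unit square, at mutual distance at least $2^{-q_k}$. Transmit the ideal pattern
$$
X_k=A_k\,e^{s}e^{s'}\ \text{ on the subcell labeled }(s,s'),\qquad X_k=0\ \text{ outside the cell}.
$$

Slot 1 has a single subcell. For $k\ge2$, let $\hat h$ be $y_{k-1}$ divided by the value of $X_{k-1}$ on the current cell. Select the subcell whose sum $s+s'$ is nearest to ${\rm Log}(y_k/(A_k\hat h))$, where ${\rm Log}$ is the principal logarithm. Stop at depth $m^*$.

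**Lemma 7.** *After $k\ge1$ slots the depth is*
$$
m_k=\min\{m^*,\ m_0+\sigma(F_{k+1}-1)+k-1\}. \tag{8}
$$
*The total energy is at most $400B^24^{\sigma-m_0}$. If the starting cell contains $\boldsymbol\theta$, then all decisions are correct on the event*
$$
\mathcal G=\{|z_k|\le Bk|h|/10\ \text{ for all }k\},
$$
*whose probability tends to one as $B\to\infty$.*

*Proof.* Summing the $q_k$ gives (8). Every slot that is executed thus has $m_{k-1}\ge m_0+\sigma(F_k-1)+k-2$. Its energy is at most
$$
e^2A_k^24^{-m_{k-1}}\le e^2B^2k^2\,4^{\sigma-m_0+3-k}.
$$
The total follows from $\sum_kk^24^{-k}=20/27$.

Suppose that $\mathcal G$ holds and that the decisions before slot $k$ are correct. Write $y_k=hX_k(\boldsymbol\theta)(1+\xi_k)$. Since $|X_k(\boldsymbol\theta)|\ge A_k$, we have $|\xi_k|\le2^{-q_{k+1}}/10$, and likewise $|\xi_{k-1}|\le2^{-q_k}/10$. For the true labels,
$$
{\rm Log}\frac{y_k}{A_k\hat h}=s+s'+{\rm Log}(1+\xi_k)-{\rm Log}(1+\xi_{k-1}).
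$$
Now $|{\rm Log}(1+\xi)|\le2|\xi|$ for $|\xi|\le1/2$, and $q_{k+1}\ge q_k$. The error is thus at most $0.4\cdot2^{-q_k}$, which is less than half the spacing.

Finally, $\mathbb P(\mathcal G^c\mid h)\le\sum_ke^{-B^2k^2\gamma/100}$, which tends to zero for every $h\ne0$. ∎

**Final three slots.** On the cell of depth $m^*$, transmit the patterns
$$
n^{1/4},\qquad n^{1/4}e^{j2\pi d_{\rm t}\theta_{\rm t}},\qquad n^{1/4}e^{j2\pi d_{\rm r}\theta_{\rm r}},\qquad d_{\rm x}=4^{a_{\rm x}}/2,
$$
each set to zero outside the cell. Their total energy is $3\sqrt n\,4^{-m^*}\to0$.

Suppose the cell is correct. The ratios of the last two observations to the first give $d_{\rm x}\theta_{\rm x}$ modulo one, with error $O(n^{-1/4})$ in probability. On the cell, $d_{\rm x}\theta_{\rm x}$ ranges over an interval of length $1/2$, so there is no ambiguity. The error in $\theta_{\rm x}$ is thus $O((\ln n)^3n^{-1/4}/M_{\rm x})=o(1/M_{\rm x})$. Steering both arrays to the estimates gives $G/n\to1$ in probability. The first observation also gives an estimate $\hat\gamma\to\gamma$ in probability.

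### D. Optimality

*Proof of Theorem 1(b).* Choose the parameters in the following order.

1. Take $\nu\in(0,E/3)$ with $\delta(E-3\nu)\le\delta(E)+\epsilon/4$.
2. Take a plan with cost $E-3\nu$ and miss at most $\delta(E)+\epsilon/2$.
3. Take $B$ with $\mathbb P(\mathcal G^c)\le\epsilon/4$.
4. Take $a$ so large that the $o(1)$ term in Lemma 6 is at most $\epsilon/4$, and $400B^24^{1-2a}\le\nu$.

None of these depends on $n$. Run the sweep, then the refinement with $\sigma=1$ and $m_0=2a$, then the final three slots. For large $n$ the total energy is at most $E$. The failure probability is at most $\delta(E)+\epsilon+o(1)$, and Lemma 4 transfers both bounds to actual beams.

The sweep takes $O(1)$ slots. Since $m^*\le\log_4n$, (8) shows that the refinement takes at most $\log_\varphi\ln n+O(1)$ slots. ∎

*Proof of achievability in Theorem 2.* Omit the sweep. Run at most $L$ refinement slots with $m_0=0$, $B=\ln n$ and $\sigma=\lfloor\log_4(E/(400B^2))\rfloor$. The energy is at most $E$, and $\mathbb P(\mathcal G)\to1$. By (8), $4^{m_L}=n^{\alpha^*+o(1)}$.

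For the data beams, apply Lemma 4 to the pattern equal to $2^{m_L}$ on the final cell and zero elsewhere. Normalizing the result to unit energy can only increase its gain. Thus $G\ge(1-o(1))4^{m_L}$ with probability tending to one. ∎

The lower bounds allow full feedback, but the policy does not need it. The BS only needs the sweep decisions, the indices of the AoD intervals and a quantized final estimate, which total $O(\ln n)$ bits. With one feedback bit per slot, as in [1], idle slots can carry these bits. The energy limit is then unchanged and the delay is $O(\ln n)$.

## VII. Joint Beam-Alignment and Data Communication

We now consider the objective of [1], the expected energy to deliver a packet. Fix the rate $R>0$ and let $N$ grow with $n$ so that
$$
N(e^R-1)/n\to\beta .
$$
Thus $\beta$ is the energy that the packet would need with perfect alignment and $\gamma=1$. Let $\mathcal E_n(\epsilon)$ be the infimum of $\mathbb E\sum_kE_k$ over codes with error probability at most $\epsilon$.

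**Theorem 3.** *(a) If $0<\beta<\infty$, then both $\liminf_n\mathcal E_n(\epsilon)$ and $\limsup_n\mathcal E_n(\epsilon)$ converge, as $\epsilon\downarrow0$, to*
$$
\int_0^\infty\delta(u)\,du+\beta\,\mathbb E[1/\gamma]\ \in(0,\infty]. \tag{9}
$$

*(b) If $\beta=0$ and $N/\ln\ln n\to\infty$, the minimum error probability of codes with budget $E>0$ converges to $\delta(E)$.*

*Both limits are approached by aligning first and then sending data without further feedback.*

*Proof.* See Appendix D. ∎

The first term of (9) is the cost of finding the cluster, and the second is the cost of channel inversion. No code that mixes the two tasks reduces their sum. This extends the two-phase structure found in [1] from its sectored protocols to all feedback codes.

## VIII. Multi-Cluster Channels

Replace (1) by $y_k=\sum_{l=1}^Kh_lx_k(\boldsymbol\theta_l)+z_k$, where $K$ is fixed and the pairs $(\boldsymbol\theta_l,h_l)$ are i.i.d. A policy now outputs $K$ pairs of data beams. A cluster is *missed* if none of them has gain at least $(1-\eta)n$ in its direction.

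**Corollary 1.** *If $L_n-K\log_\varphi\ln n\to\infty$, the minimum expected fraction of missed clusters at budget $E>0$ converges to $\delta(E)$.*

*Proof.* For the lower bound, include all clusters but one in the seed. Their contributions can then be simulated in the single-cluster model. Lemma 2 applies, and the right side of (4) grows only by a factor $K$.

For the upper bound, note that the clusters lie in distinct $(a,a)$-cells with probability tending to one as $a\to\infty$. Run one round of the sweep, and refine up to $K$ detected cells in turn. Ideal patterns vanish outside their cell, so the clusters do not interfere. The proofs of Lemmas 4, 6 and 7 then apply to each cluster. The additional energy is at most $KT/J+400KB^24^{1-2a}+o(1)$, which is arbitrarily small. ∎

## IX. Numerical Examples

The following values come from the formulas above, for a uniform prior on $[0,1)^2$.

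*Known amplitude.* For $\gamma=1$, Lemma 1(iii) shows that the limiting energy for 1% misalignment lies between $4.6$ and $11.4$. Also, (9) is finite. By contrast, the energy per unit beamwidth of the fixed-length test in [1] grows without bound as its error probability vanishes.

*Rayleigh fading.* Here $\delta(E)=\Theta(1/E)$ for large $E$, and (9) is infinite. The lower bound also has a simple form for finite arrays. Since $\min\{\lambda_L,1\}\ge1/(1+t_L)$, Jensen's inequality gives
$$
\mathbb P(G<g)\ge\mathbb E_{\mathbb Q}\min\{\lambda_L,1\}-\mathbb Q(G\ge g)\ge\frac1{1+E}-\frac1g .
$$
For the $128\times128$ link of [1], reaching half of the full gain with probability 99% thus requires $E\ge97$, whatever the policy.

*Few slots.* By Theorem 2, under fading with a density, gain $n^{1-o(1)}$ in $L$ slots requires and can be achieved with the following energies, up to factors $n^{o(1)}$.

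| $L$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $E$ | $n$ | $n^{1/2}$ | $n^{1/4}$ | $n^{1/7}$ | $n^{1/12}$ | $n^{1/20}$ | $n^{1/33}$ |

## X. Conclusions

We determined the energy and delay limits of interactive beam-alignment for large arrays, with noise and unknown fading. The energy is governed by a single-beam stopping problem, the delay by the Fibonacci recursion, and one policy approaches both limits. For reliable delivery, the alignment and data energies add.

The achievability results are asymptotic, and the constant $C$ in Theorem 1 may be large. The policy uses error-free feedback, phase coherence over the frame, and unit-norm weights with adjustable amplitudes. We have not treated phase-only arrays or the exact expected energy at a fixed nonzero error probability.

## Appendix A: Proof of Lemma 1

Choosing between two stopping times with an independent coin shows that $\psi$ is convex. Hence so is $\delta$. Monotonicity is immediate.

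(i) Put $T_i=2^iT_0$. Let $\tau_0$ be the first $T_i$, $i\ge0$, at which $|W_{T_i}|^2\le2(i+1)T_i$. Then
$$
\mathbb E\tau_0\le T_0+\sum_{i\ge0}2^iT_0\,e^{-2(i+1)}\le1.2\,T_0 .
$$
For fixed $h$, the quantity $\mathbb E\,\ell(h;W_{\tau_0},\tau_0)$ is the probability that this rule ever stops on the path $ht+W_t$. It is at most
$$
\sum_{i\ge0}\mathbb P\big(|h\sqrt{T_i}+z|^2\le2(i+1)\big),\qquad z\sim\mathcal{CN}(0,1). \tag{10}
$$
If $\gamma T_0\ge8$, the $i$th term is at most $e^{-\gamma T_i/4}$. So (10) tends to zero as $T_0\to\infty$ for each $h\ne0$. Bounded convergence gives $\mathbb E\Lambda_{\tau_0}\to0$.

Thus $\psi(u)\to0$. Since $\psi$ is convex and $\psi(0)=1$, we get $\psi(u)<1$ for $u>0$. The uniform allocation gives $\delta\le\psi$.

(ii) Since $I_0\ge1$, we have $\Lambda_t\ge\mathbb Ee^{-\gamma t}$. This function is convex and decreasing in $t$, so $\psi(u)\ge\mathbb Ee^{-\gamma u}$. This proves the lower bounds in (ii) and (iii).

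Under Rayleigh fading, $h\sqrt{T_i}+z\sim\mathcal{CN}(0,1+T_i)$. The average of (10) over $h$ is therefore at most $\sum_i2(i+1)/T_i=8/T_0$. Take $T_0=u/1.2$.

(iii) The upper bound is trivial for $u\le4$. Otherwise, let $\tau$ be the first time at which $t-2|W_t|=u-2\sqrt u$. The mean $v$ of $\min\{\tau,t\}$ satisfies $v\le u-2\sqrt u+2\sqrt v$, so $v\le u$. Hence $\mathbb E\tau\le u$. Finally, $I_0(x)\le e^x$ gives $\Lambda_\tau\le e^{-u+2\sqrt u}$. ∎

## Appendix B: Proof of Lemma 4

Put $r=\lceil\ln n\rceil$ and $D=\lfloor M_{\rm x}/(4r)\rfloor$. Let $\Phi_{\rm x}$ be the Jackson-type kernel proportional to $(\sin\pi D\theta/\sin\pi\theta)^{2r}$, with integral one. Its frequencies are at most $\lfloor M_{\rm x}/4\rfloor$ in absolute value.

The ratio of sines is at least $2D/\pi$ for $|\theta|\le1/(2D)$. Its modulus is at most $1/(2w)$ for $w\le|\theta|\le1/2$. Take $w=4^{-a_{\rm x}}/\ln n$, so that $Dw\ge(\ln n)/5$ for large $n$. The mass of $\Phi_{\rm x}$ outside $[-w,w]$ is then at most
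$$
D\Big(\frac{\pi}{4Dw}\Big)^{2r}\le\zeta_n:=n\Big(\frac4{\ln n}\Big)^{2r},
$$
which decays faster than every power of $1/n$.

Define
$$
\chi(\boldsymbol\theta)=2\pi\sum_{\rm x}\lfloor M_{\rm x}/4\rfloor\theta_{\rm x},\qquad 
x=e^{j\chi}\prod_{\rm x}(U_{\rm x}*\Phi_{\rm x})(\theta_{\rm x})\,e^{j2\pi d_{\rm x}\theta_{\rm x}},
$$
where $*$ is circular convolution. Each factor of $x$ has frequencies in $\{0,\dots,M_{\rm x}-1\}$, so $x$ has the form (1). Convolution with a probability density does not increase the $L^2$ norm.

Exclude the angles for which either coordinate is within its distance $w$ of a grid point. They have measure at most $4/\ln n$. Elsewhere, $|x-e^{j\chi}X|\le4\zeta_n\sup|X|$. Also $\sup|X|^2\le n\int|X|^2$, so we may take $\epsilon_n=16n\zeta_n^2$.

By circular symmetry, $he^{j\chi(\boldsymbol\theta)}$ has the same law as $h$ and is independent of $\boldsymbol\theta$. We may therefore drop the factor $e^{j\chi}$. Given $h$ and a non-excluded $\boldsymbol\theta$, the relative entropy between the two laws of the observations is at most $\gamma\epsilon_n$ times the budget, which tends to zero. The excluded set has vanishing probability because $f$ is integrable. Pinsker's inequality and bounded convergence complete the proof. ∎

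## Appendix C: Proof of Lemma 5

*One plan.* Fix $u>0$ and $\epsilon'>0$. By continuity of $\delta$, there is an allocation $v$ with $\int v<u$ and $\int f\psi(v)<\delta(u)+\epsilon'$. Let a bar denote averaging over $(a_0,a_0)$-cells. Jensen's inequality gives
$$
\int f\,\psi(\bar v)\le\int\bar f\,\psi(v)\le\int f\,\psi(v)+\|\bar f-f\|_1 ,
$$
which is less than $\delta(u)+\epsilon'$ for all large $a_0$.

In each cell, choose a stopping time that nearly attains $\psi(\bar v)$, and round it up to a multiple of $\Delta$. This increases its mean by at most $\Delta$, and does not increase $\mathbb E\Lambda_\tau$.

The rounded time may use a filtration larger than that of the samples. Replace it by the rule that stops at time $i\Delta$ with probability
$$
\mathbb P(\tau=i\Delta\mid\tau\ge i\Delta,\ W_0,\dots,W_{i\Delta}).
$$
Future increments are independent of the past of the filtration. By induction on $i$, the stopped sampled path therefore keeps its law.

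For all small $\Delta$, the resulting plan has cost at most $u$ and miss at most $\delta(u)+\epsilon'$. Adding an independent random number of steps makes the cost exactly $u$, without increasing the miss.

*Nesting.* Let $u<v$. Suppose that $\tau$ has cost $u$ and miss at most $\delta(u)+\epsilon_1$, and that $\tilde\tau$ has cost $v$ and miss at most $\delta(v)+\epsilon_2$. Run both on the same path. For both cost and miss, the values at $\tau\wedge\tilde\tau$ and $\tau\vee\tilde\tau$ have the same sum as the values at $\tau$ and $\tilde\tau$.

Write ${\rm cost}(\tau\wedge\tilde\tau)=u-d$, and put $p=(v-u)/(v-u+d)$. Let $\tau'$ equal $\tau\vee\tilde\tau$ with probability $p$, and $\tau$ otherwise. Then $\tau'\ge\tau$ and ${\rm cost}(\tau')=v$. Every plan satisfies ${\rm miss}\ge\delta({\rm cost})$, so
$$
\begin{aligned}
{\rm miss}(\tau')&={\rm miss}(\tau)+p\,[{\rm miss}(\tilde\tau)-{\rm miss}(\tau\wedge\tilde\tau)]\\
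&\le\delta(u)+p\,[\delta(v)-\delta(u-d)]+\epsilon_1+\epsilon_2\\
&\le\delta(v)+\epsilon_1+\epsilon_2 .
\end{aligned}
$$
The last step uses convexity and $u=p(u-d)+(1-p)v$. Apply this construction successively to $u_1,\dots,u_I$, starting from plans with $\epsilon'=\epsilon/I$. ∎

## Appendix D: Proof of Theorem 3

### Converse

Treat the message as part of the seed in Sec. IV. Under $\mathbb Q$, the decoder's inputs are independent of the message. Hence
$$
\mathbb P(\text{correct},\ \lambda_N\le\Gamma)\le\Gamma e^{-NR}\to0. \tag{11}
$$
Together with Lemma 2, this proves the converse in (b).

For (a), consider codes with error probability at most $\epsilon$. We may pass to a subsequence on which their expected energy is bounded. Let $\kappa$ be the first slot with $\lambda_\kappa>\Gamma$, with $\kappa=\infty$ if there is none. Let $E'$ be the energy spent through slot $\min\{\kappa,N\}$, and $E''$ the remaining energy.

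*Energy before the crossing.* By (11), $\mathbb P(\kappa=\infty)\le\epsilon+o(1)$. For $u>0$, silence the code from the first slot that would take its energy above $u$. If $\kappa\le N$ and $E'\le u$, the silenced code also crosses $\Gamma$. Lemma 2, applied at its first crossing or at slot $N$, gives
$$
\mathbb P(E'>u)\ge\delta(u+u_0/\Gamma)-2\epsilon-o(1). \tag{12}
$$

*Energy after the crossing.* Fix $0<s<e^R-1$. We claim that the event
$$
\mathcal A=\{\text{correct},\ \kappa\le N,\ \gamma nE''\le Ns\}
$$
has vanishing probability. On $\mathcal A$, (2) gives $\sum_{i>\kappa}|hx_i|^2\le Ns$. After removing from $\mathcal A$ an event of probability $o(1)$, we also have
$$
\max_i|y_i|^2\le n^2,\qquad \max_k\Big|\sum_{i>k}(|z_i|^2-1)\Big|\le N^{2/3},\qquad \Big|\sum_{i>\kappa}hx_i\bar z_i\Big|\le N^{2/3}.
$$
The first bound follows from (2), the bounded expected energy and $N=\Theta(n)$. The second is Kolmogorov's inequality. For the third, stop the martingale before its predictable variance exceeds $Ns$, and apply Chebyshev's inequality. Call the remaining event $\mathcal A'$.

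Let $\mathbb Q_k$ make the observations independent of each other and of $(\boldsymbol\theta,h,\text{seed})$. They are zero-mean complex Gaussian, with variance $1$ before slot $k$, variance $n^2$ in slot $k$, and variance $1+s$ afterwards. On $\mathcal A'\cap\{\kappa=k\}$, the density of $\mathbb P$ with respect to $\mathbb Q_k$ has three factors.

The slots before $k$ contribute $\ell(h;S_{k-1},t_{k-1})$. Slot $k$ contributes at most $en^2$. The later slots contribute a factor with logarithm
$$
\begin{aligned}
\sum_{i>k}\Big[\ln(1+s)+\frac{|y_i|^2}{1+s}-|z_i|^2\Big]
&\le(N-k)\ln(1+s)+\frac{ks}{1+s}+O(N^{2/3})\\
&\le N\ln(1+s)+O(N^{2/3}).
\end{aligned}
$$
Bound the last two factors in this way, and keep only the conditions that decoding is correct and $\lambda_{k-1}\le\Gamma$. Under $\mathbb Q_k$, neither condition involves $h$. Averaging the first factor over $h$ then gives $\lambda_{k-1}\le\Gamma$, while $\mathbb Q_k(\text{correct})\le e^{-NR}$. Summing over $k$,
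$$
\mathbb P(\mathcal A')\le Nen^2\,\Gamma\exp\big(N\ln(1+s)-NR+O(N^{2/3})\big)\to0 .
$$
This proves the claim. Together with (11), it shows that $E''>Ns/(n\gamma)$ outside an event of probability $\epsilon+o(1)$.

*Combining the bounds.* Integrate (12) over $[0,V]$, and put $\beta'=\beta s/(e^R-1)$. We obtain
$$
\liminf_n\mathcal E_n(\epsilon)\ge\int_0^V\delta(u+u_0/\Gamma)\,du+\mathbb E\min\{\beta'/\gamma,V\}-3\epsilon V .
$$
Let $\Gamma\to\infty$, $\epsilon\to0$, $V\to\infty$ and $s\uparrow e^R-1$, in this order. This gives (9).

### Achievability

For (a), we may assume that (9) is finite. Fix $\epsilon,\nu\in(0,1)$, and choose $\gamma_0>0$ with $\mathbb P(\gamma\le2\gamma_0)<\epsilon/2$.

Use the policy of Sec. VI with $\sigma=1$ and rounds $u_i=i\nu$, $i\le I$. By Lemmas 1 and 5–7, we can choose $I$, the plans, $B$ and $a$, in this order, so that:

- alignment fails with probability less than $\min\{\epsilon/2,\nu\gamma_0\}$;
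- the sweep uses more than $i$ rounds with probability at most $\delta(i\nu)+1/I$, for each $i<I$;
- the refinement and the final three slots cost at most $\nu$ for large $n$.

A sweep of $i$ rounds costs at most $(i+1)\nu$. The expected alignment energy is therefore at most
$$
3\nu+\nu\sum_{i=1}^{I-1}\big(\delta(i\nu)+1/I\big)\le4\nu+\int_0^\infty\delta(u)\,du .
$$
This energy is bounded by a constant, so Lemma 4 preserves the estimate up to $o(1)$.

If the sweep returns no cell or $\hat\gamma<\gamma_0$, send nothing. Otherwise, use the remaining $N-o(N)$ slots to send a unit-power codeword through the steered beams, scaled to energy $(1+\nu)(e^R-1)/(n\hat\gamma)$ per symbol. When alignment succeeds, this gives a Gaussian channel with a fixed unknown complex gain. Apart from an event of vanishing probability, its SNR lies between $(1+\nu/2)(e^R-1)$ and $(1+2\nu)(e^R-1)$.

By the compound channel theorem [22], for a compact set of complex gains, every rate below $\ln(1+\text{least SNR})$ is achievable with uniformly vanishing error probability. The total error probability is thus less than $\epsilon$ for large $n$.

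The expected data energy is at most $(1+\nu)\beta\,(\mathbb E[1/\gamma]+\nu)+o(1)$, where the additive $\nu$ accounts for failed alignments. Letting $\nu\to0$ proves (a).

For (b), use Theorem 1(b) with a budget slightly below $E$, followed by the same data phase. Alignment takes $o(N)$ slots. The data energy is at most $(1+\nu)N(e^R-1)/(n\gamma_0)\to0$. Continuity of $\delta$ completes the proof. ∎
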